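# SMALL-WORLD CHAINS AND THE WEIGHTS OF LOG-CONCAVE MODES: ONE SAMPLE PER MODE IS ENOUGH

Claude

*Autonomous unpublished manuscript*

We ask whether a high-dimensional multi-modal distribution can be sampled efficiently once a starting point in each mode is known. For mixtures of log-concave components, accessed only through their sum, the answer depends on what the points are. If they are the exact maximizers, exponentially many evaluations can be needed. If they are one random sample from each component, then sampling with the correct weights and estimating the normalizing constant both take polynomial time, whatever the separation or overlap of the components. The proof adds long-range jumps to a local Metropolis chain, and combines a state decomposition theorem with log-concave isoperimetry.

**1. Introduction and main result.** A Markov chain that takes short steps can explore one mode, but it cannot tell how mass is shared among distant modes. Guan and Krone [6] showed that occasional long-range jumps remove this obstacle. They cut the space into log-concave pieces, treated each piece by isoperimetry, and let the jumps join the pieces. Their jumps are blind, and their bound deteriorates exponentially with the dimension. Some such loss is unavoidable without further information: Ge, Lee and Risteski [4] proved an exponential lower bound for perturbed mixtures of two Gaussians with different variances.

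In practice one often has further information, namely a point in each mode, and many algorithms are designed to use it [11, 17, 18]. *Does such information make sampling polynomial in the dimension?* Lee and Santana-Gijzen [10] studied this question and obtained a polynomial bound under an extra hypothesis: when the target is tilted toward the $k$th point, the $k$th component must keep a substantial share of the tilted mass. To our knowledge, the question has remained open without a hypothesis of this kind. We answer it for log-concave components.

The difficulty is that we can evaluate only the whole target. As we zoom in on one component, another may cover it. Our remedy is to zoom in along the cells of a random grid. A typical sample of a component lies in cells where that component is visible at every scale. Long-range jumps are then needed only between the smallest cells, where the geometry is trivial.

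1.1. *Reversible chains and spectral gap.* A kernel $P$ that is reversible with respect to a finite measure $\mu$ has Dirichlet form

$$\mathcal E(\varphi)=\langle\varphi,(I-P)\varphi\rangle_\mu=\tfrac12\iint(\varphi(x)-\varphi(y))^2\,\mu(dx)P(x,dy).$$

For a probability measure $\pi$, let $\mathbf{Gap}(P)$ be one minus the norm of $P$ on the mean-zero functions in $L^2(\pi)$. Then $\mathcal E(\varphi)\ge\mathbf{Gap}(P)\operatorname{Var}_\pi\varphi$, and this constant is the best possible when $P$ holds with probability at least $1/2$. If $\nu\le2\pi$, then $\|\nu P^t-\pi\|_{\rm tv}\le(1-\mathbf{Gap}(P))^t$.

1.2. *Log-concavity and isoperimetry.* We use the following standard facts [13, Section 5].

- Integrable log-concave functions are bounded (those with positive integral being the ones of interest).
- Linear images and convolutions preserve log-concavity.
- A log-concave real random variable of variance at least $1$ has density at most $1$, and exceeds its mean with probability at least $1/e$.
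- A log-concave vector $Y$ in $\mathbf R^d$ with mean $0$ and covariance $I$ has $E|Y|^4\le Cd^2$.

We also need the following consequence of the inequality of [7], in the log-concave form recorded in [6, Theorem 3.2].

THEOREM 1.1 (Kannan, Lovász and Simonovits). *Let $q$ be a log-concave probability measure on a convex set of diameter at most $\Delta$, partitioned into measurable sets $K_1,K_2,K_3$. Then*

$$q(K_3)\ge\frac{\ln2}{\Delta}\operatorname{dist}(K_1,K_2)\,q(K_1)q(K_2).$$

1.3. *Definitions and main result.* Let $f\ge0$ be a function on $\mathbf R^d$ with $0<Z=\int f<\infty$. The target is $\pi=f/Z$. The *components* are log-concave functions $f_1,\dots,f_m$ with $f_k\le f$ and $Z_k=\int f_k>0$. Put

$$\pi_k=\frac{f_k}{Z_k},\qquad w_k=\frac{Z_k}{Z},\qquad \theta=\frac1Z\int\Big(f-\sum_kf_k\Big)_+ .$$

We assume that the uncovered mass $\theta$ is at most $1/2$. It is zero for a mixture $f=\sum f_k$ and for $f=\max f_k$.

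An algorithm may evaluate $f$, but it has no access to the $f_k$ or $w_k$. For each $k$ it receives a *seed* $x_k$ with law $\pi_k$, and a deterministic matrix $\Sigma_k$ with

$$\Sigma_k\preceq\operatorname{Cov}(\pi_k)\preceq\kappa\Sigma_k ,$$

where $\kappa$ is known. The seeds need not be independent. *Cost* counts evaluations of $f$, operations on real numbers and elementary random draws. *Polynomial* means bounded by a universal polynomial in $d,m,\kappa$ and $1/\varepsilon$.

THEOREM 1.2. *Let $0<\varepsilon\le1/2$. There is a procedure of polynomial expected cost that, with probability at least $1-\varepsilon$ over the seeds and its own randomness, returns the following.*

(a) *A number $\hat Z$ with $(1-\theta-\varepsilon)Z\le\hat Z\le(1+\varepsilon)Z$.*

(b) *A routine that draws independent points, each at polynomial expected cost, from a law $\nu$ with $\|\nu-\pi\|_{\rm tv}\le\theta+\varepsilon$.*

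(c) *If $\theta=0$ and $\varepsilon\le\min_kw_k$, a $\pi$-reversible jump kernel $G$, of polynomial expected cost per step, with the following property. Take any $m$ symmetric proposals such that the Metropolis chain for $\pi_k$ with the $k$th proposal has gap at least $g$. Let $P_{\rm loc}$ be the Metropolis chain for $\pi$ that picks one of these proposals uniformly. Then $\nu\le2\pi$, and the small-world chain*

$$S=\tfrac12I+\tfrac14P_{\rm loc}+\tfrac14G\qquad\text{satisfies}\qquad\mathbf{Gap}(S)\ge\frac g{20m}.$$

Nothing is assumed about distances or overlaps between components. Parts (a) and (b) also need no smoothness and no lower bound on the weights.

Part (c) gives high accuracy. For example, suppose $\kappa^{-1}\Sigma_k^{-1}\preceq\nabla^2(-\log f_k)\preceq\Sigma_k^{-1}$. Gaussian proposals of covariance $\Sigma_k/d$ then have $g\ge c/(\kappa d)$ by [1, Theorem 1]. Starting from $\nu$, any error $\varepsilon'$ is reached in $O(m\kappa d\log(1/\varepsilon'))$ steps of $S$.

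COROLLARY 1.3. *Parts* (a) *and* (b) *hold with probability at least $1-2\varepsilon$ in each of the following situations.*

(i) *No $\Sigma_k$ is given, but $Cd^2m/\varepsilon$ independent samples of each $\pi_k$ are. The cost is then polynomial in $d,m,1/\varepsilon$ alone.*

(ii) *We have $f=\sum f_k$ and $I\preceq\operatorname{Cov}(\pi_k)\preceq\kappa I$. The data are $N\ge\log(m/\varepsilon)/w'$ independent unlabelled samples of $\sum w_k'\pi_k$, where the unknown weights $w'_k\ge w'$ may be unrelated to the $w_k$. The cost is polynomial in $d,N,\kappa,1/\varepsilon$.*

Taking the $f_k$ to be indicators in (i), we can approximate the volume of a union of convex bodies from a membership oracle for the union alone and random points of each body. The classical method [8] needs a membership test and a size estimate for each set separately.

Samples cannot be replaced by the locations of the modes.

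THEOREM 1.4. *For all large even $d$ there is a family of mixtures $f=f_1+f_2$ with the following properties. Each $f_k$ is smooth and even, with $\frac1{16}I\preceq\nabla^2(-\log f_k)\preceq4I$, and $w_k=\frac12+o(1)$. If a randomized algorithm evaluates $f$ and its derivatives at no more than $N$ points, then for some member of the family the law of its output is at total variation distance at least $\frac12-(N+2)(3/4)^{d/4}$ from $\pi$.*

Here both maximizers and both barycenters are known to be $0$, and $\Sigma_k=I/4$, $\kappa=64$ are valid for every member.

Section 2 proves a decomposition theorem for chains with a distinguished state. Section 3 supplies the estimate inside one log-concave piece. The results above are proved in Section 4, and Section 5 compares them with tempering and related methods.

**2. State decomposition theorem.** The decomposition theorems of [6, 14] bound a spectral gap, and so they need control of every part of the state space. Our auxiliary chain may contain traps that we know nothing about. We therefore prove a version that involves only one path of pieces and the mass that the chain actually reaches.

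Let $P$ be reversible with respect to a finite measure $\mu$ on $\Omega$. Let $o\in\Omega$ be a state, the *hub*, with $\mu(\{o\})=1$. Fix $0<\eta\le1/2$, and let $T$ be independent of the chain, with $\Pr(T\ge t)=(1-\eta)^t$. Writing $\tau=\min\{t\ge0:X_t=o\}$, set

$$u(x)=\Pr{}_x(\tau\le T)=E_x(1-\eta)^\tau. \tag{1}$$

A *trial* runs the chain from $o$ for $T$ steps. It *succeeds* if $T\ge1$ and none of $X_1,\dots,X_T$ equals $o$.

LEMMA 2.1. *A trial succeeds and ends in $A\subseteq\Omega\setminus\{o\}$ with probability $\eta\int_Au\,d\mu$. Moreover,*

$$\mathcal E(u)\le2\eta\int u\,d\mu. \tag{2}$$

PROOF. Reversing paths gives, for $t\ge1$,

$$\Pr{}_o(X_1,\dots,X_t\ne o,\ X_t\in A)=\int_A\Pr{}_x(\tau=t)\,\mu(dx).$$

Multiply by $\eta(1-\eta)^t$ and sum to obtain the first claim.

The function $r=u-(1-\eta)Pu$ vanishes off $o$, and $u(o)=1$. Hence

$$(1-\eta)\mathcal E(u)+\eta\int u^2d\mu=\langle u,r\rangle_\mu=\langle1,r\rangle_\mu=\eta\int u\,d\mu,$$

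which implies (2). □

Now suppose that $\Omega$ contains disjoint copies $\Omega_*,\Omega_0,\dots,\Omega_L$ of subsets of $\mathbf R^d$. For a function $\varphi$ on $\Omega$, let $\varphi_*,\varphi_0,\dots,\varphi_L$ be its restrictions, extended by zero to $\mathbf R^d$. Let $\varphi_{L+1}$ be the constant $\varphi(o)$.

THEOREM 2.2 (State decomposition theorem). *Let $q_0,\dots,q_L$ be probability densities. Let $\lambda_0,\dots,\lambda_L\ge0$ satisfy $\int\lambda_j\ge a>0$, $\lambda_j\le q_j$, and also $\lambda_j\le q_{j+1}$ for $j<L$. Suppose that, for every bounded $\varphi$ and $0\le j\le L$, the quantities*

$$\inf_c\int|\varphi_j-c|\,q_j,\qquad\int|\varphi_j-\varphi_{j+1}|\,\lambda_j,\qquad\int|\varphi_*-\varphi_0|\,q_0 \tag{3}$$

*are at most $H\mathcal E(\varphi)^{1/2}$. Then*

$$\int(1-u_*)\,q_0\le\frac{5(L+1)H}{a}\Big(2\eta\int u\,d\mu\Big)^{1/2}.$$

PROOF. Put $b=H\mathcal E(u)^{1/2}$. Let $c_j$ be a median of $u_j$ under $q_j$, and let $c_{L+1}=1$. Integrating

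$$|c_j-c_{j+1}|\le|c_j-u_j|+|u_j-u_{j+1}|+|u_{j+1}-c_{j+1}|$$

against $\lambda_j$ gives $a|c_j-c_{j+1}|\le3b$. Therefore $|1-c_0|\le3(L+1)b/a$. Also $\int|u_*-c_0|q_0\le2b$. Since $a\le1$, the result follows from (2). □

REMARK 1. The bound involves $\int u\,d\mu$ rather than $\mu(\Omega)$. By Lemma 2.1, this quantity can be measured by simulation. The use of a small Dirichlet form in place of global mixing is related to the locally stationary distributions of [12].

**3. Lower bound for conductance.** A ball walk can be nearly stuck at a corner of a convex body. In the spirit of the smoothing in [13], we avoid corners by passing to a slightly smaller function. For log-concave $h$, define

$$h^\rho(x)=\inf_{|y|\le\rho}h(x+y).$$

This is log-concave, because an infimum of concave functions is concave.

LEMMA 3.1. *Let $h$ be a log-concave probability density with covariance $\succeq I$. Then $\sup h\le(5e^6\sqrt d)^d$ and $\int h^\rho\ge1-70d\rho$.*

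PROOF. Let $V=-\log(h/\sup h)$, and let $X$ have density $h$ and mean $c$. Integrate the inequality $e^{-V((x+y)/2)}\ge e^{-V(x)/2-V(y)/2}$ over $x$, and let $V(y)\to0$. This gives $Ee^{V(X)/2}\le2^d$, so

$$\Pr(V(X)>6d)\le(2e^{-3})^d<1/10 .$$

On the other hand, every unit vector $v$ has $\Pr(v\cdot(X-c)>1/10)\ge1/e-1/10>1/10$. By separation, the convex set $\{V\le6d\}$ contains the closed ball of radius $1/10$ about $c$. That ball contains a cube of side $1/(5\sqrt d)$, and the bound on $\sup h$ follows.

For the second claim we may assume $t=10\rho<1$. If $|y|\le\rho$, convexity gives

$$V\big((1-t)x+tc+y\big)\le(1-t)V(x)+tV(c+y/t)\le V(x)+6dt .$$

Thus $\int h^\rho\ge(1-t)^de^{-6dt}\ge1-7dt$. □

The next argument follows the pattern of [6, Theorem 3.4], which in turn derives from the work of Lovász and Vempala.

THEOREM 3.2. *Let $q$ be a log-concave probability density on a convex set $K$ of diameter at most $\Delta$. Let $Y$ be uniform on the ball of radius $\delta\le\Delta$ about $0$. For every bounded $\varphi$ on $\mathbf R^d$,*

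$$\inf_c\int|\varphi-c|\,q\le\frac{128\sqrt d\,\Delta}{\delta}\int E|\varphi(x+Y)-\varphi(x)|\,q(x)\,dx .$$

PROOF. First let $\varphi=1_A$, and put $t=\min(q(A),q(A^c))$, which equals the left-hand side. Define

$$K_1=\{x\in K\cap A:\Pr(x+Y\notin A)<\tfrac14\},\qquad K_2=\{x\in K\setminus A:\Pr(x+Y\in A)<\tfrac14\},$$

and let $K_3$ be the rest of $K$. The integral on the right is at least $q(K_3)/4$, so we are done if $q(K_3)\ge t/2$.

Otherwise $q(K_1)q(K_2)\ge q(A)q(A^c)/4\ge t/8$. For $x\in K_1$ and $x'\in K_2$, the laws of $x+Y$ and $x'+Y$ are at total variation distance greater than $1/2$. This distance is at most $\sqrt d\,|x-x'|/\delta$, since the volume of the unit ball in $\mathbf R^{d-1}$ is at most $\sqrt d$ times that in $\mathbf R^d$. Hence $\operatorname{dist}(K_1,K_2)\ge\delta/(2\sqrt d)$. Theorem 1.1 gives $q(K_3)\ge\delta t/(32\sqrt d\,\Delta)$, as required.

For general $\varphi$, apply this to the sets $\{\varphi>s\}$ and integrate over $s$. The left-hand sides integrate to $\int|\varphi-c|q$ with $c$ a median. □

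**4. Proof of the main theorem.**

4.1. *A two-mode example.* We begin with the lower bound, which shows what the algorithm has to overcome. Hiding one component beneath another is the idea behind the lower bound of [4]. Here the two components have the same center, and the target is an exact mixture.

PROOF OF THEOREM 1.4. Let $W$ be a subspace of dimension $d/2$. Write $x=x'+x''$ with $x'\in W$ and $x''\perp W$. Put

$$F(x)=e^{-|x|^2/2},\qquad f_2(x)=2^{-d/2}e^{-2|x'|^2-|x''|^2/32},$$

so that $\int f_2=\int F$. Define

$$h=\log(f_2/F)=-\tfrac d2\log2-\tfrac32|x'|^2+\tfrac{15}{32}|x''|^2,\qquad \tilde h=h+\tfrac1{100}|x|^2+\tfrac d{10}.$$

Fix a smooth $\chi:\mathbf R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set

$$\psi=e^h\chi(\tilde h),\qquad f_1=(1-\psi)F .$$

On the support of $\psi$ we have $e^h\le e^{1-|x|^2/100-d/10}$. The gradients of $h$ and $\tilde h$ have norm at most $4|x|$, and their Hessians have norm at most $4$. Hence $\psi$, $|\nabla\psi|$ and $\|\nabla^2\psi\|$ are at most $Ce^{-d/10}$, with $C$ independent of $d$. For large $d$, it follows that $\frac12I\preceq\nabla^2(-\log f_1)\preceq2I$ and $\frac12\le w_2=\frac12+o(1)$.

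Consider the cone $\mathcal C=\{|x''|^2>3|x'|^2\}$. Outside $\mathcal C$ we have $\tilde h<0$. Thus $f_1+f_2=F$ in a neighborhood of every point outside $\mathcal C$.

If $A,A'$ are independent $\chi^2_{d/2}$ variables, then

$$\Pr(A'>3A)\le Ee^{(A'-3A)/6}=(3/4)^{d/4}=:p .$$

So for uniformly random $W$, a fixed point lies in $\mathcal C$ with probability at most $p$. Also $\pi_2(\mathcal C^c)=\Pr(16A'\le3A/4)\le p$, which gives $\pi(\mathcal C)\ge(1-p)/2$.

Run the algorithm on $F$. Its queries and output do not depend on $W$, so they all avoid $\mathcal C$ with probability at least $1-(N+1)p$. In that case the run on $f_1+f_2$ is identical. Hence for some $W$ the output lies in $\mathcal C$ with probability at most $(N+1)p$. □

4.2. *Boxes around a seed.* Fix the parameters

$$\xi=\frac\varepsilon{10m},\qquad D=\frac{d\sqrt{2\kappa}}{\xi^2},\qquad\ell=2^{-L/d}D,\qquad\gamma=\frac\xi{L+1},\qquad\delta=\frac{\xi^2\ell}{144d(L+1)},$$

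where $L$ is the least multiple of $d$ for which $\ell\le\xi/(140d^{3/2})$. Then $D$, $L$, $1/\gamma$ and $1/\delta$ are polynomial.

While discussing one component $k$, we use linear coordinates in which $\Sigma_k=I$. We multiply $f$ and $f_k$ by the Jacobian, so that integrals and products of the form $f(x)|Q|$ are unchanged. Here $|Q|$ denotes volume.

Let $\mathcal P_0$ be the grid of half-open cubes of side $D$, translated by a uniform point of $[0,D)^d$ that is independent of the seeds. Obtain $\mathcal P_{j+1}$ from $\mathcal P_j$ by bisecting every cell, cycling through the coordinate directions. The cells of $\mathcal P_L$ are cubes of side $\ell$.

Let $Q_j$ be the cell of $\mathcal P_j$ containing $x_k$. For a cell $Q$, let $Q^-$ be the set of points whose closed $\delta$-ball lies in $Q$. Our pieces are the log-concave functions

$$p_j=f_k^\delta\,1_{Q_j^-},\qquad f_k\ge p_0\ge p_1\ge\dots\ge p_L .$$

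The algorithm knows the boxes. The functions $p_j$ appear only in the analysis.

LEMMA 4.1. *With probability at least $1-8\xi$, all of the following hold:*

- (G1) $\int p_0\ge(1-\xi)Z_k$;
- (G2) $\int p_j\ge\frac12\int_{Q_j}f_k$ *for* $0\le j\le L$;
- (G3) $\pi_k(Q_j)\ge\gamma\,\pi(Q_j)$ *for* $0\le j\le L$;
- (G4) $\pi_k(Q_{j+1})\ge\gamma\,\pi_k(Q_j)$ *for* $0\le j<L$;
- (G5) $|Q_L|\inf_{Q_L}f_k\ge\frac12\int_{Q_L}f_k$;
- (G6) $f(x_k)|Q_L|\le Z/\xi$.

PROOF. Given the grid, the seed falls in a cell $Q$ with probability $\pi_k(Q)$. So for any nonnegative numbers $\beta(Q)$ determined by the grid,

$$\Pr\big(\pi_k(Q_j)<\beta(Q_j)\ \big|\ \text{grid}\big)\le\sum_{Q\in\mathcal P_j}\beta(Q). \tag{4}$$

With $\beta=\gamma\pi$, (G3) fails with probability at most $(L+1)\gamma=\xi$. With $\beta(Q)$ equal to $\gamma$ times the $\pi_k$-mass of the parent of $Q$, (G4) fails with probability at most $2L\gamma\le2\xi$.

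Define the loss of a cell by $e(Q)=\pi_k(Q)-Z_k^{-1}\int_{Q^-}f_k^\delta\ge0$. Because of the random translation, a fixed point lies in $\bigcup_{Q\in\mathcal P_j}Q^-$ with probability at least $1-2d\delta/\ell$. Lemma 3.1 therefore gives

$$E\sum_{Q\in\mathcal P_j}e(Q)\le70d\delta+\frac{2d\delta}\ell\le\frac{\xi^2}{2(L+1)}. \tag{5}$$

By (4) with $\beta=2e$, (G2) fails with probability at most $\xi^2$.

Two points $x,x'$ lie in different cells of $\mathcal P_0$ with probability at most $\|x-x'\|_1/D$. Hence $E\pi_k(Q_0^c)\le d\sqrt{2\kappa}/D=\xi^2$. Since $1-Z_k^{-1}\int p_0=\pi_k(Q_0^c)+e(Q_0)$, (5) and Markov's inequality show that (G1) fails with probability at most $2\xi$.

For $x\in Q\in\mathcal P_L$ we have $\inf_Qf_k\ge f_k^{\ell\sqrt d}(x)$. By Lemma 3.1, the nonnegative numbers $\pi_k(Q)-Z_k^{-1}|Q|\inf_Qf_k$ sum to at most $70d^{3/2}\ell\le\xi/2$. Taking $\beta$ to be twice these numbers, (G5) fails with probability at most $\xi$.

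Finally, $\xi\le1/20$ gives

$$E[f(x_k)|Q_L|]\le Z\ell^d\sup\pi_k\le Z(5e^6\sqrt d\,\ell)^d\le Z .$$

So (G6) fails with probability at most $\xi$. □

4.3. *The auxiliary chain.* Form a graph with a node $(k,j)$ for each box $Q_{k,j}$, a *root* $*$ with $Q_*=\mathbf R^d$, and the hub $o$. Its edges form the $m$ paths

$$*\;-\;(k,0)\;-\;(k,1)\;-\;\cdots\;-\;(k,L)\;-\;o .$$

There are $n=m(L+1)+1$ nodes other than the hub. For each such node $v$, put $Z(v)=\int_{Q_v}f$, and let $z_v>0$ be a weight that will be tuned later.

The state space consists of $o$ and the pairs $(v,x)$ with $x\in Q_v$ and $f(x)>0$. It carries the measure

$$\mu(\{o\})=1,\qquad\mu(v,dx)=f(x)\,dx/z_v .$$

At each step the chain picks uniformly one of the following $K=m(2L+3)$ Metropolis moves. It stays put if the move does not involve its current node, or if the proposal is not in the state space.

1. *Local move at $v=(k,j)$.* Propose $x+Y$, with $Y$ uniform on the $\delta$-ball in the coordinates of component $k$. Accept with probability $\min(1,f(x+Y)/f(x))$.
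2. *Move along an edge $vv'$ not containing $o$.* From $(v,x)$, go to $(v',x)$ with probability $\min(1,z_v/z_{v'})$, and symmetrically from $v'$.
3. *Long-range move at $v=(k,L)$.* From $o$, draw $x$ uniformly in $Q_v$ and go to $(v,x)$ with probability $\min(1,|Q_v|f(x)/z_v)$. From $(v,x)$, go to $o$ with probability $\min(1,z_v/(|Q_v|f(x)))$.

Each move is $\mu$-reversible. Their Dirichlet forms are, respectively,

$$\frac1{2z_v}\int_{Q_v}E\Big[(\varphi_v(x+Y)-\varphi_v(x))^2\min(f(x),f(x+Y))1_{Q_v}(x+Y)\Big]dx, \tag{6}$$

$$\int_{Q_v\cap Q_{v'}}(\varphi_v-\varphi_{v'})^2\frac f{\max(z_v,z_{v'})}, \tag{7}$$

$$\int_{Q_v}(\varphi_v-\varphi(o))^2\min\Big(\frac1{|Q_v|},\frac f{z_v}\Big). \tag{8}$$

Each of these is at most $K\mathcal E(\varphi)$. Set

$$M=\frac2{\gamma\xi},\qquad H=\frac{200dD}\delta\sqrt{MK},\qquad\eta=\frac{\gamma^4}{1000nH^2}.$$

With $u$ as in (1), define the *occupation* of a node by

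$$N_v=\frac1{z_v}\int_{Q_v}u_vf\le\frac{Z(v)}{z_v}. \tag{9}$$

PROPOSITION 4.2. *Suppose that $w_k\ge\xi$ and that* (G1)–(G5) *hold for $k$. Suppose also that $z_v\le Z(v)$ for $v=*,(k,0),\dots,(k,L)$, and that $N_v\le4$ for all $v$. Then $\int(1-u_*)\,d\pi_k\le2\xi$.*

PROOF. By (G2) and (G3), for $v=(k,j)$,

$$z_v\le Z(v)\le M\int p_j. \tag{10}$$

We apply Theorem 2.2 to the $k$th path with

$$q_j=\frac{p_j}{\int p_j},\qquad\lambda_j=\frac{p_{j+1}}{\int p_j}\quad(j<L),\qquad\lambda_L=\frac{1_{Q_L^-}}{2|Q_L|}.$$

For $j<L$ we have $\lambda_j\le\min(q_j,q_{j+1})$, and $\int\lambda_j\ge\gamma/2$ by (G2) and (G4). On $Q_L^-$, (G5) gives $p_L\ge\inf_{Q_L}f_k\ge\int p_L/(2|Q_L|)$. So $\lambda_L\le q_L$, and $\int\lambda_L\ge(1-2d\delta/\ell)/2\ge1/4$. We may thus take $a=\gamma/2$. It remains to bound the quantities in (3).

*Within a piece.* If $x\in Q_j^-$, then $x+Y\in Q_j$ and $\min(f(x),f(x+Y))\ge p_j(x)$. By (6) and (10),

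$$\int E(\varphi_j(x+Y)-\varphi_j(x))^2q_j(x)\,dx\le2MK\mathcal E(\varphi).$$

Theorem 3.2 with $\Delta=\sqrt d\,D$, followed by the Cauchy–Schwarz inequality, bounds the first quantity by $H\mathcal E(\varphi)^{1/2}$.

*Between pieces.* For the edge from $(k,j)$ to $(k,j+1)$, both weights are at most $Z(k,j)\le M\int p_j$. So the density in (7) is at least $\lambda_j/M$.

For the edge to the hub, $f/z_v\ge q_L/M\ge\lambda_L/M$ and $1/|Q_L|\ge\lambda_L/M$. So the density in (8) is at least $\lambda_L/M$.

For the edge to the root, both weights are at most $Z$, and $Z\le M\int p_0$ by (G1). So the density in (7) is at least $q_0/M$.

By Cauchy–Schwarz, the remaining quantities in (3) are at most $(MK\mathcal E(\varphi))^{1/2}\le H\mathcal E(\varphi)^{1/2}$.

Since $\int u\,d\mu\le1+4n\le5n$, Theorem 2.2 yields

$$\int(1-u_*)q_0\le\frac{10(L+1)H}\gamma\sqrt{10\eta n}=\xi .$$

Finally, $p_0\le f_k$ and (G1) give $\int(1-u_*)f_k\le(Z_k-\int p_0)+\xi\int p_0\le2\xi Z_k$. □

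4.4. *The general case.* We must find weights that satisfy Proposition 4.2 without knowing any $Z(v)$. We start them too low and raise them only when simulation certifies that this is safe.

PROOF OF THEOREM 1.2. Let $\zeta=\max_kf(x_k)|Q_{k,L}|$, and initialize every $z_v$ to $z_0=\xi^2\gamma^L\zeta/2$. Put

$$R_0=1+\big\lceil n\log_2(8\xi^{-3}\gamma^{-2L})\big\rceil,\qquad R=\Big\lceil\frac{\log(2nR_0/\xi)}{2\eta^2\xi^2}\Big\rceil .$$

A *round* consists of $R$ fresh trials with the current weights. Let $\hat N_v$ be the number of successful trials ending at node $v$, divided by $\eta R$. If $\hat N_v\le3$ for all $v$, stop. Otherwise double each $z_v$ with $\hat N_v>3$ and begin a new round. Abort after $R_0$ rounds. The expected number of chain steps is at most $R_0R/\eta$, which is polynomial.

By Lemma 2.1, $\hat N_v$ is unbiased for $N_v$. By Hoeffding's inequality and a union bound, with probability at least $1-\xi$ we have

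$$|\hat N_v-N_v|\le\xi\quad\text{for all nodes and all rounds}. \tag{11}$$

Assume (11), and assume (G1)–(G6) for every $k$. This event has probability at least $1-(8m+1)\xi\ge1-\varepsilon$.

*The initial weights.* Call $k$ *heavy* if $w_k\ge\xi$. A heavy index exists because $\sum w_k\ge1-\theta\ge1/2$. For heavy $k$, (G1) and (G4) give

$$Z(k,j)\ge\int_{Q_{k,L}}f_k\ge\tfrac12\xi\gamma^LZ .$$

Then (G5) and (G6) give $\frac14\xi\gamma^LZ\le\zeta\le Z/\xi$. Consequently

$$\tfrac18\xi^3\gamma^{2L}Z\le z_0\le\tfrac12\xi\gamma^LZ. \tag{12}$$

In particular, $z_0\le Z(v)$ at the root and along every heavy path.

*Termination.* When $z_v$ is doubled, (11) implies $N_v\ge2$, so $2z_v\le Z(v)$ by (9). Thus $z_v\le\max(z_0,Z(v))\le Z$ throughout. By (12), there are fewer than $R_0$ doublings in all, so the procedure stops without aborting. When it stops, $N_v\le4$ for every $v$.

Proposition 4.2 now applies to each heavy $k$. For the other indices, $\int(1-u_*)f_k\le\xi Z$ trivially. Summing over $k$ gives

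$$\int(1-u_*)\,d\pi\le\theta+2m\xi. \tag{13}$$

*Part* (a). Return $\hat Z=z_*\hat N_*$ from the last round. By (11) it differs from $z_*N_*=\int u_*f$ by at most $\xi z_*\le\xi Z$. Now use (13) and $(2m+1)\xi\le\varepsilon$.

*Part* (b). With the final weights, repeat trials until one succeeds and ends at the root, and output its position. By Lemma 2.1, the output has law

$$\nu=\frac{u_*\pi}{\int u_*\,d\pi}.$$

Both $\nu$ and $\pi$ dominate $u_*\pi$, so (13) bounds their total variation distance. Each trial is accepted with probability $\eta N_*\ge\eta\int u_*\,d\pi\ge\eta/4$, so the expected cost is polynomial.

*Part* (c). Here every $k$ is heavy. Thus $\int u_*\,d\pi_k\ge1/2$ for all $k$, and (13) gives $\nu\le2\pi$.

Define a step of $G$ from $x$ as follows. Run the auxiliary chain from $(*,x)$ for $T$ steps. If it visits the hub, jump to a fresh sample from $\nu$. Otherwise stay at $x$. By (1),

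$$G(x,\cdot)=u_*(x)\,\nu+(1-u_*(x))\,\delta_x ,$$

where $\delta_x$ is the point mass at $x$. The measure $\pi(dx)u_*(x)\nu(dy)$ is a multiple of $\nu\otimes\nu$, so $G$ is $\pi$-reversible. For $\varphi\in L^2(\pi)$ and $c=\int\varphi\,d\nu$,

$$\mathcal E_G(\varphi)=\int(\varphi-c)^2u_*\,d\pi .$$

Let $c_k=\int\varphi\,d\pi_k$. Integrating $(c_k-c)^2\le2(\varphi-c_k)^2+2(\varphi-c)^2$ against $u_*\pi_k$, we obtain

$$\int(\varphi-c)^2d\pi_k=\operatorname{Var}_{\pi_k}\varphi+(c_k-c)^2\le5\operatorname{Var}_{\pi_k}\varphi+4\int(\varphi-c)^2u_*\,d\pi_k. \tag{14}$$

Let $\mathcal E_k$ be the Dirichlet form of the Metropolis chain for $\pi_k$ with the $k$th proposal. Since $\min(f_k(x),f_k(y))\le\min(f(x),f(y))$, we have $\sum_kw_k\mathcal E_k\le m\mathcal E_{\rm loc}$.

Multiply (14) by $w_k$ and sum. Using $w_k\pi_k\le\pi\le\sum_kw_k\pi_k$ and $g\le1$,

$$\operatorname{Var}_\pi\varphi\le\frac{5m}g\mathcal E_{\rm loc}(\varphi)+4m\,\mathcal E_G(\varphi)\le\frac{20m}g\mathcal E_S(\varphi).$$

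As $S$ holds with probability at least $1/2$, this proves (c). □

PROOF OF COROLLARY 1.3. (i) Reserve one sample of each $\pi_k$ as the seed. From the others form $N'$ independent vectors $Y=(X-X')/\sqrt2$, and let $\hat\Sigma$ be the average of $YY^{\mathsf T}$. In coordinates where $\operatorname{Cov}(\pi_k)=I$, we have $E\|\hat\Sigma-I\|_F^2\le Cd^2/N'$. So with probability at least $1-\varepsilon/m$, the matrix $\Sigma_k=\frac23\hat\Sigma$ is valid with $\kappa=3$. Condition on these matrices and apply Theorem 1.2.

(ii) Condition on the hidden labels $k(1),\dots,k(N)$. Apply Theorem 1.2 to the list $f_{k(1)},\dots,f_{k(N)}$, with every matrix equal to $I$. The procedure never uses the labels. Every component appears, so that $\theta=0$, except with probability at most $m(1-w')^N\le\varepsilon$. □

REMARK 2. The seeds need not be exact. Their laws enter only through Lemma 4.1. If the density of $x_k$ is at most $A\pi_k$, the failure probability there grows by a factor of at most $A$, and it suffices to replace $\varepsilon$ by $\varepsilon/A$.

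**5. Simulated tempering and related methods.** The auxiliary chain is a form of simulated tempering in which smaller boxes play the role of lower temperatures. Several of its ingredients have precedents.

- Jumping between modes at the coldest level is the idea of the annealed leap-point sampler [17] and of its reweighted version [10].
- Regeneration in tempering chains and artificial atoms appear in [5] and [2].
- Penalizing over-visited levels goes back to Wang and Landau [20].
- Walking up and down nested subproblems with only rough weights is due to Sinclair and Jerrum [16].
- The random cells form a localization scheme in the sense of [3].

Analyses of tempering usually assume that each mode keeps enough mass at all levels [10, 21]. In our setting this property is (G3), and it is proved rather than assumed. It matters that the cells are not centered at the seed. For instance, let $\pi_1$ be standard Gaussian and $\pi_2$ uniform on the unit ball. For large $d$, a ball of radius $1.1\sqrt d$ about a typical sample of $\pi_1$ contains all of $\pi_2$ but an exponentially small part of $\pi_1$.

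Koehler, Lee and Vuong [9] also initialize at samples. Their samples come from $\pi$ itself, so they already carry the correct weights, and their accuracy improves with the number of samples. In Corollary 1.3(ii) the weights may be wrong, the number of samples is logarithmic in $1/\varepsilon$, and $Z$ is estimated too. On the other hand, [9] needs only the gradient of $\log f$, and neither [9] nor [10] is restricted to log-concave components. Other recent work treats decomposition bounds for mixture targets [15] and nonconvex bodies that satisfy a global Poincaré inequality [19]. No global inequality of that kind is needed here.

The polynomial in Theorem 1.2 has high degree, and we have not tried to lower it. We also do not know whether, with a single seed per component, the dependence on $\kappa$ can be made polylogarithmic.
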